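\documentclass[10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\con}{\mathfrak{c}}
\newcommand{\one}{\mathbf{1}}

\subjclass[2020]{46E15, 46B42, 46B03, 54G12}
\keywords{Banach lattice, $C(K)$-space, complemented subspace, almost disjoint family, M\"obius bundle}

\begin{document}

\title[Banach lattices are not primary: a short proof]{A short proof that the class of Banach lattices is not primary}
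\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Acuaviva proved that a $C(K)$-space can split into two summands, neither of which is isomorphic to a Banach lattice. We give a short proof in which the two summands are, in addition, isomorphic to each other. The decomposition comes from the fact that two copies of the M\"obius line bundle add up to a trivial bundle.
\end{abstract}

\maketitle

\section{Introduction and main results}

The first complemented subspace of a $C(K)$-space that is not isomorphic to a $C(K)$-space was found by Plebanek and Salguero-Alarc\'on \cite{PS}. De Hevia, Mart\'inez-Cervantes, Salguero-Alarc\'on and Tradacete \cite{HMST} then proved that no Banach lattice is isomorphic to it. That example has a complement which is a $C(K)$-space, and De Hevia and Tradacete \cite[Question~4]{HT} asked whether, in any decomposition of a Banach lattice into two summands, one of them must be isomorphic to a Banach lattice. Acuaviva \cite[Theorem~1.1]{A} answered this negatively. By interlacing two copies of the construction in \cite{PS}, he obtained a decomposition $C(L)\simeq X\oplus\tilde X$ in which neither summand is isomorphic to a Banach lattice.

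We give a short proof of his theorem, in ZFC, with the extra conclusion that one can take $\tilde X=X$. Banach spaces are real unless we say otherwise.

\begin{theorem}\label{th:main}
There is a Banach space $X$, not isomorphic to any Banach lattice, such that
\[
X\oplus X\simeq C(L)
\]
for some compact Hausdorff space $L$.
\end{theorem}

As in \cite{A}, the space $L$ is separable and scattered, and its third derived set is empty. Remark~\ref{rem:complex} treats the complex version of Acuaviva's theorem.

\section{Organization and sketch of the proof of Theorem \ref{th:main}}

We refine the topology of an annulus by fixing a countable dense set $D$ and keeping, at each point outside $D$, a single convergent sequence from $D$. If $\Omega$ is the resulting space, then
\[
C_0(\Omega;\CC)=X\oplus iX,\quad\text{where}\quad X=\{f\in C_0(\Omega;\CC): f(z)\in\R\sqrt z\text{ for all }z\}.
\]
This is set up in Section~\ref{sec:prelim}. A lattice structure on $X$ yields a lattice homomorphism for each $d\in D$, and this homomorphism selects a sign for $\sqrt d$. Since a circle about the origin carries no continuous square root, there are continuum many points $x$ at which both signs accumulate (Section~\ref{sec:tech}). In Section~\ref{sec:construction} we choose the sequence at one such $x$ so that it meets both signs. In Section~\ref{sec:proof} we deduce that a bump function at $x$ has no modulus.

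Several ideas come from earlier work. From \cite{PS} we take the use of almost disjoint families, the listing of sequences of measures before the space is built, and the use of Rosenthal's lemma to produce approximate values $1,-1,0$ on three infinite sets. From \cite{HMST} we take the reduction to $AM$-spaces and the plan of finding a function with no modulus. The space $\Omega$ is a planar version of the rational sequence topology \cite{SS}, and refining a metric topology by transfinite recursion is a standard technique, see \cite{vD}.

There are two simplifications. First, the M\"obius bundle makes the summands isometric, so only one space has to be constructed. Second, the recursions in \cite{PS,A} must protect every earlier step from every later one. They do this by preserving the non-separation of sets of measures by Boolean algebras, using a counting argument of Haydon \cite{H}. Here Lemma~\ref{lem:countable} shows that a step can be affected by only countably many other choices. We make those choices at once, and nothing is left to protect.

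\section{Preliminaries}\label{sec:prelim}

\subsection{Ladders on an annulus.}
Let $M=\{z\in\CC:1\le|z|\le2\}$, with the Euclidean topology, and fix a countable dense set $D\subseteq M$. A \emph{ladder} at $x\in M\setminus D$ is the set of terms of a sequence in $D$ converging to $x$. Suppose that a ladder $A_x$ has been chosen at every $x\in M\setminus D$, and put
\[
N_x=A_x\cup\{x\}\quad(x\in M\setminus D),\qquad N_d=\{d\}\quad(d\in D).
\]
Let $\Omega$ be the set $M$ with the following finer topology: the points of $D$ are isolated, and the basic neighbourhoods of $x\notin D$ are obtained from $N_x$ by deleting finitely many points of $A_x$. Each $N_y$ is countable, compact and open in $\Omega$, so $\Omega$ is a locally compact Hausdorff space. If $y\ne z$, then $N_y\cap N_z$ is a finite subset of $D$.

We regard $E=C_0(\Omega;\CC)$, with the supremum norm, as a real Banach space, and we write $a\cdot b=\operatorname{Re}(a\bar b)$ for the Euclidean inner product on $\CC$. Let $\ell_1(M)$ be the space of summable functions $\mu\colon M\to\CC$, viewed also as measures. It has cardinality $\con$ and does not depend on the ladders. For $\mu\in\ell_1(M)$ and $f\in E$, set
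\[
\langle\mu,f\rangle=\sum_{z\in M}f(z)\cdot\mu(z).
\]

\begin{lemma}\label{lem:basic}
The following hold for every choice of ladders.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{it:CL} $E\simeq C(L)$, where $L$ is the one-point compactification of $\Omega\times\{0,1\}$.
\item\label{it:dual} Every element of $E^*$ has the form $f\mapsto\langle\mu,f\rangle$ for some $\mu\in\ell_1(M)$ of the same norm.
\item\label{it:conv} Let $x\in M\setminus D$, and let $(\mu_n)$ be a bounded sequence in $\ell_1(M)$ such that $(\mu_n(N_y))_n$ converges for every $y\ne x$. Then $(\langle\mu_n,h\rangle)_n$ converges for every $h\in E$ with $h(x)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{it:CL} Taking real and imaginary parts gives $E\simeq C_0(\Omega\times\{0,1\})$, so $C(L)\simeq E\oplus\R$. Since $\Omega$ contains a clopen convergent sequence, $E$ contains a complemented copy of $c_0$. Hence $E\oplus\R\simeq E$.

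\ref{it:dual} Compact subsets of $\Omega$ are countable, so every finite Radon measure on $\Omega$ is carried by a countable set. Now apply the Riesz representation theorem.

\ref{it:conv} The complex span of the functions $\one_{N_y}$, $y\in M$, is a self-adjoint algebra that separates points and vanishes nowhere. By the Stone--Weierstrass theorem, it contains a sequence $(h_k)$ converging to $h$. The functions $h_k-h_k(x)\one_{N_x}$ also converge to $h$. They lie in the complex span of $\{\one_{N_y}:y\ne x\}$, because $x\notin N_y$ for $y\neq x$. The bounded sequence $(\mu_n)$ converges pointwise on this span, since $\langle\mu_n,a\one_{N_y}\rangle=a\cdot\mu_n(N_y)$, and therefore on its closure.
\end{proof}

\subsection{The space $X$.}
For $z\in M$, let $V_z\subseteq\CC$ be the real line spanned by a square root of $z$. These lines form the M\"obius bundle over $M$, and the two unit vectors of $V_z$ are the square roots of $z/|z|$. The orthogonal projection of $\CC$ onto $V_z$ is $a\mapsto\frac12(a+\frac{z}{|z|}\bar a)$, and its kernel is $iV_z$. Hence
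\[
Pf(z)=\frac12\Big(f(z)+\frac z{|z|}\overline{f(z)}\Big)
\]
defines a norm-one projection of $E$ onto
\[
X=\{f\in E:f(z)\in V_z\text{ for every }z\in M\},
\]
with kernel $iX$. Multiplication by $i$ is an isometry, so for every choice of ladders
\begin{equation}\label{eq:square}
C(L)\simeq E=X\oplus iX\simeq X\oplus X.
\end{equation}

\subsection{Banach lattices.}
We use one general fact about Banach lattices, on which \cite{HMST} and \cite{A} also rely.

\begin{proposition}\label{prop:AM}
Let $Y$ be isomorphic both to a complemented subspace of a $C(K)$-space and to a Banach lattice. Then there are a compact Hausdorff space $S$ and an isomorphic embedding $T\colon Y\to C(S)$ whose range is a sublattice of $C(S)$.
\end{proposition}

Indeed, $Y$ is an $\mathcal L_\infty$-space \cite[Theorem~3.2]{LR}. A Banach lattice that is an $\mathcal L_\infty$-space is lattice isomorphic to an $AM$-space; this goes back to Abramovich and Wojtaszczyk \cite{AW}, and a proof is given in \cite[Corollary~2.2]{HMST}. Finally, every $AM$-space is a closed sublattice of some $C(S)$ by Kakutani's theorem \cite[Theorem~1.b.6]{LT}.

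\section{Technical results}\label{sec:tech}

The first lemma is where the twist of the bundle is used.

\begin{lemma}\label{lem:signs}
For each $d\in D$, let $u_d$ be a unit vector of $V_d$. Then there are continuum many $x\in M\setminus D$ with the following property: for both unit vectors $w\in V_x$, some sequence $(d_n)$ in $D$ satisfies $d_n\to x$ and $u_{d_n}\to w$.
\end{lemma}

\begin{proof}
Let $G$ be the closure of $\{(d,u_d):d\in D\}$ in $M\times\CC$. This set is compact, it projects onto $M$, and $w^2=z/|z|$ for all $(z,w)\in G$. Continuum many circles $\{|z|=r\}$, $1\le r\le2$, miss $D$. Suppose that $G$ had only one point above each point of such a circle. A function with compact graph is continuous, so we would obtain a continuous square root of $z/|z|$ on the circle, which is impossible. Thus each of these circles contains a point $x$ with two points of $G$ above it, and such an $x$ has the required property.
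\end{proof}

The second lemma controls ladders that have not been chosen yet.

\begin{lemma}\label{lem:countable}
For every bounded sequence in $\ell_1(M)$ there are a subsequence $(\mu_n)$ and a countable set $F$, with $D\subseteq F\subseteq M$, such that $(\mu_n(A\cup\{y\}))_n$ converges for every $y\in M\setminus F$ and every ladder $A$ at $y$.
\end{lemma}

\begin{proof}
As $D$ is countable and $M$ is compact and metrizable, we can choose the subsequence so that $(\mu_n(d))_n$ converges for every $d\in D$ and the variations $|\mu_n|$ converge weak$^*$ in $C(M)^*$ to a measure $\sigma$. Let $F=D\cup\{y:\sigma(\{y\})>0\}$.

Take $y\notin F$, a ladder $A$ at $y$, and $\varepsilon>0$. Some closed ball $B$ of $M$, centred at $y$ and of positive radius, has $\sigma(B)<\varepsilon$. Since $B$ is closed, $|\mu_n|(B)<\varepsilon$ for all large $n$. For these $n$, the number $\mu_n(A\cup\{y\})$ is within $\varepsilon$ of $\mu_n(A\setminus B)$. The latter converges, because $A\setminus B$ is a finite subset of $D$. As $\varepsilon$ was arbitrary, $(\mu_n(A\cup\{y\}))_n$ is Cauchy.
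\end{proof}

We also need Rosenthal's classical lemma \cite{R}, see \cite[p.~18]{DU}.

\begin{lemma}[Rosenthal]\label{lem:Ros}
Let $(\sigma_n)$ be a bounded sequence of positive measures in $\ell_1(M)$, let $(C_n)$ be pairwise disjoint subsets of $M$, and let $\varepsilon>0$. There is an infinite set $I\subseteq\mathbb N$ such that $\sigma_n\big(\bigcup_{k\in I\setminus\{n\}}C_k\big)<\varepsilon$ for every $n\in I$.
\end{lemma}

\section{The construction}\label{sec:construction}

The following notion is modelled on \cite[Definition~5.1]{PS}.

\begin{definition}
A bounded family $(\mu_d)_{d\in D}$ in $\ell_1(M)$ is \emph{admissible} if $\mu_d(d)$ is a unit vector of $V_d$ for every $d\in D$.
\end{definition}

\begin{proposition}\label{prop:construction}
The ladders can be chosen so that for every admissible family $(\mu_d)_{d\in D}$ there is a point $x\in M\setminus D$ with the following property. For both unit vectors $w\in V_x$, there is a sequence $(d_n)$ in $D$ such that:
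\begin{enumerate}[label=\textup{(P\arabic*)}]
\item\label{P1} $(\mu_{d_n}(N_y))_n$ converges for every $y\in M\setminus\{x\}$;
\item\label{P2} each of the inequalities $|\mu_{d_n}(N_x)-w|<1/3$ and $|\mu_{d_n}(N_x)|<1/3$ holds for infinitely many $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
There are $\con$ admissible families, and we treat them one at a time in a recursion of length $\con$. Each step fixes the ladders at countably many points, and a ladder is never changed afterwards. Thus, when a step begins, fewer than $\con$ points have a ladder.

Let $(\mu_d)_{d\in D}$ be the current family. The measures $\mu_d$ are all carried by one countable set. So Lemma~\ref{lem:signs}, applied to $u_d=\mu_d(d)$, gives a point $x\in M\setminus D$ that has no ladder yet and satisfies $\mu_d(x)=0$ for all $d\in D$, together with sequences $p_n\to x$ and $q_n\to x$ in $D$ such that
\[
\mu_{p_n}(p_n)\to v\quad\text{and}\quad\mu_{q_n}(q_n)\to-v,
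\]
where $\pm v$ are the unit vectors of $V_x$. We now pass repeatedly to subsequences of the sequence of pairs $(p_n,q_n)$, reindexing each time. Each property obtained below passes to further subsequences.

\begin{enumerate}[label=(\alph*)]
\item Since $x\notin D$ and $v\ne-v$, we may assume that all the points $p_n,q_n$ are distinct. By Lemma~\ref{lem:Ros}, we may also assume that
\begin{equation}\label{eq:Ros}
(|\mu_{p_n}|+|\mu_{q_n}|)\big(\{p_k,q_k:k\ne n\}\big)<1/4\quad\text{for every }n.
\end{equation}
\item\label{st:b} By two applications of Lemma~\ref{lem:countable}, we may assume that there is a countable set $F\supseteq D$ such that $(\mu_{p_n}(N_y))_n$ and $(\mu_{q_n}(N_y))_n$ converge for every $y\notin F$, \emph{whichever ladder has been or will be chosen at $y$}.
\item\label{st:c} Give an arbitrary ladder to each point of $F\setminus(D\cup\{x\})$ that has none. The countably many sets $N_y$, $y\in F\setminus\{x\}$, are now fixed. By a diagonal argument, we may assume that $(\mu_{p_n}(N_y))_n$ and $(\mu_{q_n}(N_y))_n$ converge for these $y$ too.
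\end{enumerate}
We finish the step by setting
\[
A_x=\{p_n:n\equiv0\bmod3\}\cup\{q_n:n\equiv1\bmod3\}.
\]

Take $d_n=p_n$ if $w=v$, and $d_n=q_n$ if $w=-v$. By \ref{st:b} and \ref{st:c}, condition \ref{P1} holds regardless of all later choices. By \eqref{eq:Ros} and $\mu_{d_n}(x)=0$, we have $|\mu_{d_n}(N_x)-\mu_{d_n}(d_n)|<1/4$ for the infinitely many $n$ with $d_n\in A_x$, and $|\mu_{d_n}(N_x)|<1/4$ for $n\equiv2\bmod3$. Since $\mu_{d_n}(d_n)\to w$, this gives \ref{P2}.

When the recursion is over, give arbitrary ladders to the remaining points of $M\setminus D$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Choose the ladders as in Proposition~\ref{prop:construction}. By \eqref{eq:square}, it remains to show that $X$ is not isomorphic to a Banach lattice. Suppose that it is, and let $T\colon X\to C(S)$ be given by Proposition~\ref{prop:AM}.

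For $d\in D$, let $e_d\in X$ be a norm-one function supported on $\{d\}$, and choose $s_d\in S$ with $|Te_d(s_d)|=\norm{Te_d}$. By Lemma~\ref{lem:basic}\ref{it:dual}, there is $\mu_d\in\ell_1(M)$ such that
\begin{equation}\label{eq:mu}
\langle\mu_d,f\rangle=\frac{(TPf)(s_d)}{\norm{Te_d}}\qquad(f\in E),
\end{equation}
and $\norm{\mu_d}\le\norm T\norm{T^{-1}}$. We have $|\langle\mu_d,e_d\rangle|=1$ and $\langle\mu_d,ie_d\rangle=0$, so $\mu_d(d)$ is a unit vector of $V_d$. Thus $(\mu_d)_{d\in D}$ is admissible. Let $x$ be the point given for it by Proposition~\ref{prop:construction}.

Take a unit vector $w\in V_x$ and put $f=P(w\one_{N_x})\in X$, so that $f(x)=w$. Since $T(X)$ is a sublattice, there is $g\in X$ with $Tg=|Tf|$. Replacing $w$ by $-w$ changes the sign of $f$ and leaves $g$ unchanged. As $g(x)\in V_x$, we may therefore assume that
\[
g(x)=-tw\quad\text{for some }t\ge0.
\]
Let $(d_n)$ satisfy \ref{P1} and \ref{P2} for this $w$, and put $a_n=\langle\mu_{d_n},f\rangle$. By \eqref{eq:mu},
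\[
a_n=w\cdot\mu_{d_n}(N_x)\quad\text{and}\quad\langle\mu_{d_n},g+tf\rangle=|a_n|+ta_n.
\]
The function $g+tf$ vanishes at $x$, so $|a_n|+ta_n$ converges, by \ref{P1} and Lemma~\ref{lem:basic}\ref{it:conv}. However, \ref{P2} shows that $a_n>2/3$ infinitely often and that $|a_n|<1/3$ infinitely often. Hence $|a_n|+ta_n$ is infinitely often above $\frac23(1+t)$ and infinitely often below $\frac13(1+t)$, a contradiction.
\end{proof}

\begin{rem}[Complex scalars]\label{rem:complex}
With the Hopf bundle in place of the M\"obius bundle, the argument splits a complex $C(L)$ into two summands, neither isomorphic to a complex Banach lattice. The changes are as follows.

Let $M=\CC\mathrm P^1\times[0,1]$, and let $V_z\subseteq\CC^2$ be the complex line given by the first coordinate of $z$. Functions and measures take values in $\CC^2$, the product $a\cdot b$ is the Hermitian one, and $P$ is again the pointwise orthogonal projection onto $V_z$. The conjugate-linear isometry $(a,b)\mapsto(-\bar b,\bar a)$ carries $X$ onto $\ker P$. Every complex Banach lattice is conjugate-linearly isomorphic to itself, so it suffices to treat $X$.

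The Hopf fibration has no continuous section. Applied to the spheres $\CC\mathrm P^1\times\{r\}$, the proof of Lemma~\ref{lem:signs} therefore gives continuum many $x\notin D$ at which $u_d$ accumulates to two distinct unit vectors $w_0,w_1\in V_x$. In each step of the construction, use these in place of $\pm v$, put $\varepsilon=|w_0-w_1|/20$, and replace $1/4$ and $1/3$ by $\varepsilon/2$ and $\varepsilon$. This gives \ref{P1} and \ref{P2}, with bound $\varepsilon$, for $w=w_0,w_1$.

If $X$ is isomorphic to a complex Banach lattice, apply Proposition~\ref{prop:AM} to the real part of that lattice and complexify. We obtain an embedding $T\colon X\to C(S;\CC)$ whose range is closed under taking moduli, and \eqref{eq:mu} again defines an admissible family. At the corresponding point $x$, the functions $f_j=P(w_j\one_{N_x})$, $j=0,1$, differ by a unimodular factor, so one $g\in X$ satisfies $Tg=|Tf_0|=|Tf_1|$. Fix $j$, write $g(x)=\tau w_j$ with $\tau\in\CC$, and define $a_n$ as before with $w=w_j$. Then $|a_n|-\tau a_n$ converges, while $a_n$ is infinitely often within $\varepsilon$ of $1$ and infinitely often within $\varepsilon$ of $0$. Hence $|1-\tau|\le2\varepsilon(1+|\tau|)$. Since $\varepsilon\le1/10$, it follows that $|g(x)-w_j|=|1-\tau|\le5\varepsilon$. Thus $|w_0-w_1|\le10\varepsilon$, contrary to the choice of $\varepsilon$.
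\end{rem}

\end{document}
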